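\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bN}{\mathbb N}
\newcommand{\RF}{L^2_{\tt RF}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[A short proof of log-integrability]
{A short proof of the log-integrability \\ of Rademacher Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Nazarov, Nishry and Sodin
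on the logarithmic integrability of Fourier series with random signs. The
proof also lowers the exponent in their distributional inequality from $6$
to the optimal value $2$.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the small values of Rademacher Fourier series
\[
f(\theta)=\sum_{k\in\bZ}\xi_k a_k e^{2\pi{\rm i}k\theta}.
\]
Here $\{a_k\}\in\ell^2(\bZ)$ is a non-random complex sequence, and the signs
$\xi_k$ are independent and uniformly distributed on $\{-1,1\}$.

\subsection{Some background}
Jensen's formula counts the zeroes of a random Taylor series $F$ through the
circular means of $\log|F|$. On each circle, $F$ is a random Fourier series,
so one needs to know that such a series is rarely much smaller than its
$L^2$-norm. For Gaussian coefficients, this can be checked at each point
$\theta$ separately. For random signs it cannot: the sum
$\xi_0+\xi_1e^{2\pi{\rm i}\theta}$ vanishes at $\theta=0$ with probability
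$\frac12$.

Nazarov, Nishry and Sodin~\cite{NNS} discovered that averaging over $\theta$
removes this obstruction, uniformly in the coefficients. Their estimate has
since been applied to random entire functions~\cite{NNS2} and to random
polynomials~\cite{DNV, Kawada, AMPP}. The later works known to us either quote
it or, like~\cite[Appendix~A]{AMPP}, adapt the original proof.

\subsection{Logarithmic integrability}
Let $(\Omega,\cP)$ be the probability space carrying the signs, and let $m$ be
the Lebesgue measure on $\bT=\bR/\bZ$. We view $f$ as a function on
$Q=\Omega\times\bT$ with the measure $\mu=\cP\times m$. The subspace of
$L^2(Q)$ formed by all Rademacher Fourier series is denoted by $\RF$.
Throughout, $C$ and $c$ are positive numerical constants whose values may
change from line to line.

\begin{theorem}\label{thm:main}
If $f\in\RF$ and $E\subset Q$ has positive measure, then
\[
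\int_Q|f|^2\dd\mu\le e^{C\log^2(\frac{2}{\mu(E)})}\int_E|f|^2\dd\mu .
\]
\end{theorem}

\begin{corollary}\label{cor:main}
If $f\in\RF$, $\|f\|_2=1$ and $p\ge1$, then
\[
\int_Q\bigl|\log|f|\bigr|^p\dd\mu\le(Cp)^{2p}.
\]
\end{corollary}

In~\cite{NNS}, these statements are proved with $\log^6$ and $(Cp)^{6p}$, and
an example shows that the exponent $6$ cannot be lowered below $2$. To our
knowledge, the sharp form given here is new. In Section~\ref{sect:proof}, we
also obtain the stronger version from~\cite{NNS}, in which an arbitrarily
chosen small random constant is subtracted from $f$.

The original proof rests on the spectral analysis of an operator associated
with $E$, the bilinear Khinchin inequality, and a theory of functions with
almost linearly dependent small shifts. These are used to enlarge $E$
repeatedly, which leads to a difference inequality. We need none of this, and
work with the coefficients instead. Suppose that $|f|\le\e$ on a set of measure
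about $2^{-n}$, and call a coefficient \emph{large} if its modulus exceeds
$2^{5n^2}\e$. There are three steps.

\smallskip\noindent$\bullet$ Fewer than $n$ coefficients are large. Otherwise,
for most $\theta$, the $2^n$ ways to choose the signs of $n$ large coefficients
would give well separated values of $f$.

\smallskip\noindent$\bullet$ The remaining coefficients have a small
$\ell^2$-norm, by an inequality of Littlewood--Offord type.

\smallskip\noindent$\bullet$ Hence $f$ is close to a trigonometric polynomial
with fewer than $n$ terms, and a Tur\'an-type lemma bounds the coefficients of
that polynomial.

\smallskip
The two tools just named are known, and each is proved below in a few lines,
so the argument is self-contained. The closest earlier use of such tools that
we know is due to Nguyen and Vu~\cite{NV}. They combined the inequalities of
Tur\'an and Hal\'asz to find, in a given interval, a point where a random sum
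with many sizeable coefficients is anti-concentrated; see also~\cite{ANP}. Our
first step is in that spirit. It also resembles the transversality method for
Bernoulli convolutions~\cite{PS}, where one compares two sequences of signs and
then integrates over the parameter.

\subsection{The range of random Taylor series}
The main application in~\cite{NNS} is the following answer to a question of
Kahane~\cite[p.~xii]{Kahane}. We recall its short deduction in
Section~\ref{sect:range}.

\begin{theorem}[Nazarov, Nishry, Sodin]\label{thm:range}
Let $F(z)=\sum_{k\ge0}\zeta_kz^k$ have independent symmetric complex
coefficients. Assume that, almost surely, its radius of convergence is $1$ and
$\sum_k|\zeta_k|^2=\infty$. Then, almost surely,
$\sum_{w\colon F(w)=b}(1-|w|)=\infty$ for all $b\in\bC$ simultaneously.
\end{theorem}

\section{Proof of the distributional inequality}\label{sect:proof}

\subsection{Notation}\mbox{}

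\smallskip
$e(\theta)=e^{2\pi{\rm i}\theta}$ and
$\phi_k(\omega,\theta)=\xi_k(\omega)e(k\theta)$;

\smallskip
$f=\sum_ka_k\phi_k$, so that $\|f\|_2^2=\int_Q|f|^2\dd\mu=\sum_k|a_k|^2$;

\smallskip
$f_t(\omega,\theta)=f(\omega,\theta+t)$;

\smallskip
$A_\omega=\{\theta\colon(\omega,\theta)\in A\}$ and
$A-t=\{(\omega,\theta)\colon(\omega,\theta+t)\in A\}$ for $A\subset Q$.

\smallskip\noindent
As in~\cite{NNS}, a \emph{random constant} is a measurable function of $\omega$
alone. It may depend on all the signs in any way.

\subsection{The result}
The next theorem contains~\cite[Theorem~2.1]{NNS}, where the exponent is $6$
and $\|b\|_\infty<\frac1{20}\|f\|_2$. Taking $b=0$ in the theorem and in its
corollary gives Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\begin{theorem}\label{thm:final}
Let $f\in\RF$, and let $b$ be a random constant with
$\|b\|_\infty\le\frac12\|f\|_2$. Then every set $E\subset Q$ of positive
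measure satisfies
\[
\int_Q|f|^2\dd\mu\le
\exp\Bigl(C\log^2\Bigl(\frac2{\mu(E)}\Bigr)\Bigr)\int_E|f-b|^2\dd\mu .
\]
\end{theorem}

\begin{corollary}\label{cor:final}
If, in addition, $\|f\|_2=1$, then
$\int_Q\bigl|\log|f-b|\bigr|^p\dd\mu\le(Cp)^{2p}$ for all $p\ge1$.
\end{corollary}

\subsection{The two tools}

\subsubsection{A Tur\'an-type lemma}
A trigonometric polynomial with few terms is rarely small, whatever its degree.

\begin{lemma}\label{lem:turan}
Let $q$ be a trigonometric polynomial on $\bT$ with at most $n$ non-zero terms,
and let $\gamma$ be one of its coefficients. Then, for $0<\delta\le1$,
\[
m\bigl\{|q|<\delta^{n-1}|\gamma|\bigr\}\le3(n-1)\delta .
\]
\end{lemma}

The proof is in Appendix~\ref{app:turan}. We only need the case
$\delta=2^{-5n}$, in which $3(n-1)\delta\le3^n\,32^{-n}\le6^{-n}$. Thus, for $q$
with at most $n$ terms and $s>0$,
\begin{equation}\label{eq:turan}
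m\{|q|\le s\}\le6^{-n}\quad
\text{if $q$ has a coefficient of modulus greater than $2^{5n^2}s$.}
\end{equation}

\subsubsection{A Littlewood--Offord-type lemma}
Small coefficients with a large $\ell^2$-norm prevent concentration.

\begin{lemma}\label{lem:LO}
Let $f=\sum_ka_k\phi_k\in\RF$ and $\eta>0$, and put
$h=\sum_{k\colon|a_k|\le\eta}a_k\phi_k$. Then
\[
\|h\|_2\cdot\mu\{|f|\le\eta\}\le3\eta .
\]
\end{lemma}

The proof is in Appendix~\ref{app:LO}.

\subsection{The main lemma}
The following statement is the heart of the proof.

\begin{lemma}\label{lem:main}
Let $f\in\RF$, $\e>0$ and $n\in\bN$. If $\mu\{|f|\le\e\}>2^{1-n}$, then
$\|f\|_2\le2^{15n^2}\e$.
\end{lemma}

\begin{proof}
Put $K=2^{5n^2}$ and $S=\{k\colon|a_k|>K\e\}$. Write $f=g+h$, where
$g=\sum_{k\in S}a_k\phi_k$.

\medskip\noindent\emph{Step 1: $S$ has fewer than $n$ elements.}
Suppose that $S$ has a subset $S'$ with $n$ elements. Call $\theta\in\bT$
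\emph{bad} if
\[
\Bigl|\sum_{k\in S'}\sigma_ka_ke(k\theta)\Bigr|\le\e
\quad\text{for some non-zero }\sigma\in\{-1,0,1\}^{S'}.
\]
By~\eqref{eq:turan}, the bad points form a set of measure at most
$3^n\cdot6^{-n}=2^{-n}$. If $\theta$ is not bad, then any two of the $2^n$ sums
$\sum_{k\in S'}\pm a_ke(k\theta)$ are more than $2\e$ apart. So, once such a
$\theta$ and the signs outside $S'$ are fixed, at most one of the $2^n$ choices
of the signs in $S'$ gives $|f|\le\e$. By Fubini's theorem,
$\mu\{|f|\le\e\}\le2^{-n}+2^{-n}$, contrary to the assumption.

\medskip\noindent\emph{Step 2: the norm of $h$.}
Lemma~\ref{lem:LO} with $\eta=K\e\ge\e$ gives
\[
\|h\|_2\le3K\e\cdot2^{n-1}\le2^{n+1}K\e .
\]

\noindent\emph{Step 3: the coefficients of $g$.}
By Chebyshev's inequality, $|h|\le2^{2n+1}K\e$ outside a set of measure at most
$2^{-n}$. Put $s=2^{2n+2}K\e$. Since $|g|\le|f|+|h|$, we get
$\mu\{|g|\le s\}>2^{1-n}-2^{-n}=2^{-n}$. Hence there is an $\omega$ with
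$m\{|g(\omega,\cdot)|\le s\}>2^{-n}$. By Step~1, the polynomial
$g(\omega,\cdot)$ has fewer than $n$ terms, so~\eqref{eq:turan} forces
$|a_k|\le Ks$ for all $k\in S$. Therefore,
\[
\|f\|_2\le(n-1)Ks+\|h\|_2\le nKs\le2^{3n+2}K^2\e\le K^3\e . \qedhere
\]
\end{proof}

Given $\alpha\in(0,1]$, the least integer $n$ with $2^{1-n}<\alpha$ is at most
$2\log_2(2/\alpha)$. So Lemma~\ref{lem:main} yields
\begin{equation}\label{eq:small}
\mu\{|f|\le\e\}\ge\alpha\quad\Longrightarrow\quad\|f\|_2\le D(\alpha)\,\e,
\qquad\text{where } D(\alpha)=2^{60\log_2^2(2/\alpha)}.
\end{equation}

\subsection{Removing the random constant}
The difference $f_t-f$ is again a Rademacher Fourier series, and it does not
change when a random constant is subtracted from $f$. This allows us to
apply~\eqref{eq:small} in the presence of $b$.

\begin{lemma}\label{lem:shift}
Let $f\in\RF$, let $b$ be any random constant, and let $\e>0$. If the set
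$A=\{|f-b|\le\e\}$ has measure at least $\alpha>0$, then
\[
\|f-a_0\phi_0\|_2\le e^{C\log^2(2/\alpha)}\,\e .
\]
\end{lemma}

\begin{proof}
By Fubini's theorem and the Cauchy--Schwarz inequality,
\[
\int_\bT\mu\bigl(A\cap(A-t)\bigr)\dd m(t)
=\int_\Omega m(A_\omega)^2\dd\cP(\omega)\ge\alpha^2 .
\]
Put $\beta=\frac12\alpha^2$. Then the set
$T=\{t\colon\mu(A\cap(A-t))\ge\beta\}$ has measure at least $\beta$. On
$A\cap(A-t)$, we have $|f_t-f|\le2\e$. Applying~\eqref{eq:small} to
$f_t-f=\sum_ka_k(e(kt)-1)\phi_k$, we get
\begin{equation}\label{eq:diff}
\sum_k|a_k|^2\,|e(kt)-1|^2\le4D(\beta)^2\e^2,\qquad t\in T.
\end{equation}
For $k\ne0$, the map $t\mapsto kt$ preserves $m$. Since $|e(t)-1|\ge4|t|$ for
$|t|\le\frac12$, it follows that
$m\{t\colon|e(kt)-1|<\beta\}\le\frac12\beta\le\frac12m(T)$. So the mean of
$|e(kt)-1|^2$ over $T$ is at least $\frac12\beta^2$.
Averaging~\eqref{eq:diff} over $T$, we obtain
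\[
\sum_{k\ne0}|a_k|^2\le8\beta^{-2}D(\beta)^2\e^2 .
\]
As $\log(2/\beta)=2\log(2/\alpha)$, this is the required bound.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:final}}
Put $\alpha=\frac12\mu(E)$, and take any $\e>0$ with
$\e^2>\alpha^{-1}\int_E|f-b|^2\dd\mu$. By Chebyshev's inequality, the set
$A=\{|f-b|\le\e\}$ has measure at least $\alpha$. Let $f^*=f-a_0\phi_0$. On
$A$, we have $|a_0|\le\|b\|_\infty+\e+|f^*|$, and the mean of $|f^*|$ over $A$
is at most $\alpha^{-1/2}\|f^*\|_2$. Hence, by Lemma~\ref{lem:shift},
\[
\|f\|_2\le|a_0|+\|f^*\|_2
\le\|b\|_\infty+\e+2\alpha^{-1/2}\|f^*\|_2
\le\tfrac12\|f\|_2+e^{C\log^2(2/\alpha)}\,\e .
\]
It remains to subtract $\frac12\|f\|_2$, square, and let $\e^2$ decrease to
$\alpha^{-1}\int_E|f-b|^2\dd\mu$. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor:final}}
Let $\lambda>0$. Theorem~\ref{thm:final} with $E=\{|f-b|\le e^{-\lambda}\}$
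shows that $\mu(E)\le2e^{-c\sqrt\lambda}$. By Chebyshev's inequality,
$\mu\{|f-b|\ge e^\lambda\}\le\frac94e^{-2\lambda}$. Thus,
\[
\int_Q\bigl|\log|f-b|\bigr|^p\dd\mu
\le C\int_0^\infty p\lambda^{p-1}e^{-c\sqrt\lambda}\dd\lambda
=Cc^{-2p}\,\Gamma(2p+1)\le(Cp)^{2p}. \eqno\Box
\]

\section{Proof of Theorem~\ref{thm:range} on the range of Taylor series}
\label{sect:range}

We follow~\cite[Section~3]{NNS}. For $0<r<1$ and $M\in\bN$, put
\[
J(r,b)=\int_\bT\log|F(re(\theta))-b|\dd m(\theta),\qquad
J_M(r)=\inf_{|b|\le M}J(r,b).
\]
By Fatou's lemma, $J(r,b)$ is upper semicontinuous in $b$. So the infimum may
be taken over a fixed dense sequence $\{b_j\}$ in the disk $\{|b|\le M\}$, and
$J_M(r)$ is measurable. By Jensen's formula, $J(r,b)$ is non-decreasing in $r$,
and it stays bounded as $r\to1$ if $\sum_{w\colon F(w)=b}(1-|w|)<\infty$.
Therefore, it suffices to show that, for each $M$, almost surely
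$J_M(r)\to\infty$ as $r\to1$.

Multiplying the $\zeta_k$ by independent random signs does not change their
joint law. After doing so and conditioning on the $\zeta_k$, we may assume that
$F(z)=\sum_k\xi_ka_kz^k$ with non-random $a_k$, and that
$\sigma(r)=\bigl(\sum_k|a_k|^2r^{2k}\bigr)^{1/2}\to\infty$ as $r\to1$.

Fix $r$ with $\sigma=\sigma(r)\ge2M$. On the event
$\{J_M(r)<\frac12\log\sigma\}$, let $b(\omega)$ be the first $b_j$ with
$J(r,b_j)<\frac12\log\sigma$. Elsewhere, let $b(\omega)=0$. On that event,
\[
\int_\bT\Bigl|\log\Bigl|\frac{F(re(\theta))}\sigma-\frac{b}\sigma\Bigr|\Bigr|
\dd m(\theta)>\tfrac12\log\sigma .
\]
By Corollary~\ref{cor:final} with $p=1$ and Markov's inequality, the event has
probability at most $C/\log\sigma$. Hence $J_M(r)\to\infty$ in probability and,
by monotonicity, almost surely. \hfill$\Box$

\section{An example}

The following variant of the example in~\cite[Section~4]{NNS} shows that the
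exponent $2$ is optimal in both Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}. For $N\in\bN$, let
\[
f=2^{-N}\sum_{k=0}^N\binom Nk\phi_k,\qquad
E=\bigl\{\xi_k=(-1)^k,\ 0\le k\le N\bigr\}\times\bigl\{|\theta|\le2^{-N-2}\bigr\}.
\]
The coefficients of $f$ add up to $1$, so $\|f\|_2^2\ge1/(N+1)$. We have
$\mu(E)=4^{-N-1}$, and on $E$,
\[
|f|=|\sin\pi\theta|^N\le2^{-N^2}\le2^{-N^2/2}\|f\|_2 .
\]
Thus $\int_Q|f|^2\dd\mu\ge2^{N^2}\int_E|f|^2\dd\mu$, while $\log(2/\mu(E))\le CN$.
Also, the integral of $\bigl|\log(|f|/\|f\|_2)\bigr|^N$ over $E$ is at least
$(cN)^{2N}$.

\appendix

\section{Proof of the Tur\'an-type Lemma~\ref{lem:turan}}\label{app:turan}

Estimates of this kind are due to Lawton~\cite{Lawton} and, in a much stronger
form, to Nazarov~\cite[Chapter~1]{Nazarov}. We use their method of removing one
term at a time by differentiation. The choice of the term to remove is as
in~\cite{DS}.

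We argue by induction on $n$. If $\gamma=0$ or $q$ has a single term, then the
set in question is empty. This covers $n=1$. Otherwise, let $j$ be the
frequency with the coefficient $\gamma$, and let $\ell$ be a frequency of $q$
farthest from $j$. Multiplying $q$ by $e(-\ell\theta)$ and replacing $\theta$
by $-\theta$ if necessary, we may assume that $\ell=0$ and $j>0$. Then all the
frequencies of $q$ lie in $[0,2j]$. The polynomial $q_1=q'/(2\pi{\rm i}j)$ has
at most $n-1$ terms, and $\gamma$ is still one of its coefficients.

Put $s=\delta^{n-1}|\gamma|$, and let $u$ be either $\re q$ or $\im q$. This is
a real trigonometric polynomial of degree at most $2j$, so $\bT$ splits into at
most $4j$ arcs on which $u$ is monotone. Each arc contributes at most $2s$ to
$\int_{\{|u|<s\}}|u'|\dd m$. Hence,
\[
\int_{\{|q|<s\}}|q_1|\dd m\le\frac{2\cdot4j\cdot2s}{2\pi j}<3s ,
\]
and so $m\{|q|<s,\ |q_1|\ge s/\delta\}\le3\delta$. By the induction hypothesis,
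$m\{|q_1|<s/\delta\}\le3(n-2)\delta$. Adding these two bounds finishes the
proof. \hfill$\Box$

\section{Proof of the Littlewood--Offord-type Lemma~\ref{lem:LO}}\label{app:LO}

Up to the value of the constant, the lemma is a special case of the classical
Kolmogorov--Rogozin inequality. The direct proof below is the truncation
argument from Stein's method; see~\cite{CS} and~\cite[Chapter~3]{CGS}.

Put $\psi(z)=z$ for $|z|\le3\eta$, and $\psi(z)=3\eta z/|z|$ for $|z|>3\eta$.
Since $\psi(z)$ is a positive multiple of $z$, and $|\psi(z)|$ is a
non-decreasing function of $|z|$, for all $z,w\in\bC$ we have
\begin{equation}\label{eq:monotone}
\re\bigl[(\psi(z)-\psi(w))\,\overline{(z-w)}\,\bigr]
\ge\bigl(|\psi(z)|-|\psi(w)|\bigr)\bigl(|z|-|w|\bigr)\ge0 .
\end{equation}
Fix $k$ with $|a_k|\le\eta$, and let $\widetilde f=f-2a_k\phi_k$ be the series
$f$ with the $k$-th sign reversed. The pairs $(f,\phi_k)$ and
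$(\widetilde f,-\phi_k)$ have the same distribution, so
\[
4\re\int_Q\psi(f)\,\overline{a_k\phi_k}\dd\mu
=\int_Q\re\bigl[(\psi(f)-\psi(\widetilde f))\,
\overline{(f-\widetilde f)}\,\bigr]\dd\mu .
\]
The integrand on the right is non-negative by~\eqref{eq:monotone}. Where
$|f|\le\eta$, we have $|\widetilde f|\le3\eta$, and the integrand equals
$|f-\widetilde f|^2=4|a_k|^2$. Therefore,
\[
|a_k|^2\,\mu\{|f|\le\eta\}\le\re\int_Q\psi(f)\,\overline{a_k\phi_k}\dd\mu .
\]
Summing over all $k$ with $|a_k|\le\eta$ and using $|\psi|\le3\eta$, we get
\[
\|h\|_2^2\,\mu\{|f|\le\eta\}\le\re\int_Q\psi(f)\,\overline h\dd\mu
\le3\eta\,\|h\|_2 . \eqno\Box
\]

\end{document}
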